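\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Low-dimensional characters: a short proof]
{A short proof of the classification of low-dimensional complex
characters of the symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H.~N.~Nguyen determined the irreducible complex characters of
$Sp_{2n}(q)$ and $Spin_{2n+1}(q)$, $q$ odd, and of $Spin^\pm_{2n}(q)$
whose degrees are at most $(q^n-1)q^{4n-10}/2$, $q^{4n-8}$ and
$q^{4n-10}$ respectively. We give a short proof of these theorems, with
the same bounds and the same ranges of $n$ and $q$. The inductions on
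symbols in the original proof are replaced by one inequality, valid for
all unipotent characters of types $B$, $C$ and $D$. No computer
calculation and no table of degrees for base cases is needed.
\end{abstract}

\maketitle

\section{Introduction}

The smallest non-trivial character degree of a finite group of Lie type
was bounded from below by Landazuri and Seitz \cite{LS}. For the
classical groups, Tiep and Zalesskii \cite{TZ} found the first few
degrees exactly. Nguyen \cite{Ng} carried the classification much
further for the symplectic and spin groups, and his results were used in
the proof of Ore's conjecture \cite{LOST}. Magaard and Malle \cite{MM}
extended the lists for the spin groups. They treat small ranks by
computer and rely on \cite{Ng}, or on its method, for large ranks.

Small characters have also been organized by their rank or level
\cite{GH,GLT,P1,K}. The degree in $q$ of the polynomial $\chi(1)$ is
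studied from this point of view in \cite{P2}; see also \cite{CR}.
Nguyen's theorems require more than the degree in $q$, since they hold
for the smallest fields, where the constants matter.

Our purpose is to give a simpler proof of the main theorems of
\cite{Ng}, which are as follows.

\begin{theorem}\label{thmC}
Let $G=Sp_{2n}(q)$ with $n\geq6$ and $q$ odd. Apart from the
$q^2+12q+36$ characters in Tables 1 and 2 (at the end of \S4), every
$\chi\in\Irr(G)$ satisfies $\chi(1)>(q^n-1)q^{4n-10}/2$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $G=Spin_{2n+1}(q)$ with $n\geq5$ and $q$ odd. Every
$\chi\in\Irr(G)$ satisfies $\chi(1)>q^{4n-8}$, apart from
\begin{enumerate}
\item[(i)] three characters, of degrees $1$, $(q^{2n}-1)/(q^2-1)$ and
$q(q^{2n}-1)/(q^2-1)$;
\item[(ii)] four characters, of degrees
$(q^n+\eps_1)(q^n+\eps_2q)/2(q+\eps_1\eps_2)$ with $\eps_1,\eps_2=\pm$;
\item[(iii)] for each $\beta=\pm$, $(q-\beta-2)/2$ characters of degree
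$(q^{2n}-1)/(q-\beta)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmD}
Let $G=Spin^\alpha_{2n}(q)$ with $n\geq5$, $q$ any prime power and
$(n,q,\alpha)\neq(5,2,+)$. Every $\chi\in\Irr(G)$ satisfies
$\chi(1)>q^{4n-10}$, apart from
\begin{enumerate}
\item[(i)] three characters, of degrees $1$,
$(q^n-\alpha)(q^{n-1}+\alpha q)/(q^2-1)$ and $(q^{2n}-q^2)/(q^2-1)$;
\item[(ii)] for each $\beta=\pm$, $\lfloor(q-\beta-1)/2\rfloor$
characters of degree $(q^n-\alpha)(q^{n-1}+\alpha\beta)/(q-\beta)$;
\item[(iii)] if $q$ is odd, for each $\beta=\pm$, two characters of
degree $(q^n-\alpha)(q^{n-1}+\alpha\beta)/2(q-\beta)$;
\item[(iv)] if $(n,\alpha)=(5,-)$, $q$ characters of degree $d_1$ and
one of degree $d_2$, where
\[d_1=(q-1)(q^2+1)(q^3-1)(q^4+1),\qquad d_2=q^2(q^4+1)(q^5+1)/(q+1).\]
\end{enumerate}
When $(n,\alpha)=(5,-)$, the degrees in {\rm(i)--(iii)} are less than
$d_1$, and $d_1<d_2<q^{10}$.
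\end{theorem}

Theorems \ref{thmC} and \ref{thmB} are Theorems 1.1 and 1.2 of
\cite{Ng}, and our two tables contain the same characters as the three
tables there. Theorem \ref{thmD} combines Theorems 1.3 and 1.4 of
\cite{Ng}. We do not reprove two further results of that paper which
these theorems do not need: the sharper bound for unipotent characters
in its Proposition 3.1, and the count for $Spin^\pm_{12}(3)$ in its \S8.

As in \cite{TZ} and \cite{Ng}, Lusztig's classification reduces the
problem to indices of centralizers and degrees of unipotent characters.
The second part is the harder one. In \cite{Ng} it takes three separate
inductions, each with many cases and each starting from a table of
degrees in rank $5$ or $6$. We use instead Lemma \ref{key}. It says that
a unipotent degree is at least its leading power of $q$ times a constant
which is controlled by the number of unrepeated entries of the symbol.
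The reason is that the factors coming from a repeated entry pair off as
$(1-w)(1+w)$ and cancel against the denominator. The first part is
shortened by working in the algebraic group, which avoids the conformal
groups and treats even and odd $q$ together.

Several ingredients are not ours. The leading exponent is Lusztig's
$A$-invariant, and it is computed from the merged sequence of entries in
\cite{P2} as well. What we call the level of a symbol is essentially
half of the $\Theta$-rank of \cite{P1}, although we use no theta
correspondence. Our grouping of the factors is the one behind the hook
formula of Olsson \cite{O}, which is used in \cite{LMT} to bound
unipotent degrees from above.

In \S2 we state Lusztig's classification and estimate the indices of
centralizers. Unipotent characters are treated in \S3. Theorems
\ref{thmC}, \ref{thmB} and \ref{thmD} are proved in \S4, \S5 and \S6.

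\section{Preliminaries}

\subsection{Notation}
Let $q$ be a power of the prime $p$. Signs are identified with $\pm1$,
and $GL^+=GL$, $GL^-=GU$. The group $G$ is $Sp_{2n}(q)$ or
$Spin_{2n+1}(q)$ with $q$ odd, and then we put $\delta=1$, or it is
$Spin^\alpha_{2n}(q)$, and then we put $\delta=0$. Let
$\Theta(m)=\prod_{i=1}^m(q^{2i}-1)$. Then $|G|_{p'}$ is $\Theta(n)$ if
$\delta=1$, and $(q^n-\alpha)\Theta(n-1)$ if $\delta=0$. Write
\[|G|_{p'}=\gamma\,q^{n^2+\delta n}.\]
We always have $n\geq4$, so that
$\gamma\geq(1-q^{-2})(1-q^{-4}-\sum_{i\geq2}q^{-2i})>1-q^{-2}-2q^{-4}$.
Hence
\begin{equation}\label{gamma}
\gamma>5/8\quad\text{for all }q,\qquad\gamma>5/6\quad\text{for }q\geq3.
\end{equation}

\subsection{Lusztig's classification}
Let $G^*=(\cG^*)^F$ be the dual group. For a semi-simple element
$s\in G^*$ put
\[C=C_{G^*}(s),\qquad C^\circ=(C_{\cG^*}(s)^\circ)^F,\qquad
I=(G^*:C)_{p'}.\]
An irreducible character of $C$ is called unipotent if it lies over a
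unipotent character of $C^\circ$. By Lusztig's Jordan decomposition
(\cite{L}; \cite[13.23, 13.24]{DM}), $\Irr(G)$ is in bijection with the
pairs $((s),\psi)$, where $(s)$ is a semi-simple class of $G^*$ and
$\psi$ is a unipotent character of $C$, in such a way that
\begin{equation}\label{jordan}
\chi(1)=I\cdot\psi(1).
\end{equation}
A central isogeny of connected reductive groups over $\mathbb F_q$
changes neither the number of rational points nor the unipotent degrees
(for the latter, see \cite[13.20]{DM}).

\subsection{Centralizers of semi-simple elements}\label{cent}
Let $V$ be the natural module of the dual type over
$\overline{\mathbb F}_q$. It is orthogonal of dimension $2n+1$ for
$Sp_{2n}(q)$, symplectic of dimension $2n$ for $Spin_{2n+1}(q)$, and
orthogonal of dimension $2n$ for $Spin^\alpha_{2n}(q)$. Let $S=S(V)$ be
the identity component of its isometry group. There is an
$F$-equivariant central isogeny $S\to\cG^*$ with kernel
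$S\cap\{\pm1\}$.

Lift $s$ to $x\in S$, so that $F(x)=\pm x$. Let $V_\lambda$ be the
$\lambda$-eigenspace of $x$, with the convention that $V_{-1}=0$ for
even $q$. Put
\[a=\lfloor\tfrac12\dim V_1\rfloor,\qquad b=\tfrac12\dim V_{-1},\qquad
r=n-a-b.\]
If $G$ is a spin group, we choose $x$ so that $a\geq b$. The group
\[C_S(x)^\circ=S(V_1)\times S(V_{-1})\times
\prod_{\{\lambda,\lambda^{-1}\},\ \lambda^2\neq1}GL(V_\lambda)\]
is $F$-stable and maps onto $C_{\cG^*}(s)^\circ$. So $C^\circ$ has the
same order and the same unipotent degrees as $X\times H$, where
\begin{equation}\label{H}
H=\prod_iGL^\pm_{m_i}(q^{f_i}),\qquad\sum_im_if_i=r,
\end{equation}
and $X=S(V_1)^F\times S(V_{-1})^F$ if $F(x)=x$. If $F(x)\neq x$, then
$F$ interchanges $V_1$ and $V_{-1}$, and $X=S(V_1)^{F^2}$.

The group $C_S(x)$ has two components if $V$ is orthogonal and
$V_1,V_{-1}\neq0$, and is connected otherwise. Its image is all of
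$C_{\cG^*}(s)$ unless $x$ is $S$-conjugate to $-x\neq x$, in which case
the image has index $2$. Thus $(C:C^\circ)$ is at most $2$ if
$\delta=1$, is at most $4$ if $\delta=0$, and is $1$ if $q$ is even.

To count classes, suppose that $\dim V_1\neq\dim V_{-1}$. Then $F(x)=x$,
the group $C_S(x)$ maps onto $C_{\cG^*}(s)$, and $V_1\neq0$. So the
$\cG^*$-classes of such $s$ correspond to the multisets of eigenvalues
of $x$ which are stable under $\lambda\mapsto\lambda^q$. By the
Lang--Steinberg theorem each multiset gives one $G^*$-class, with
$C=C^\circ$, unless $V$ is orthogonal and $b>0$. In that case it gives
two classes, distinguished by the type $\beta=\pm$ of $V_{-1}$, and
$(C:C^\circ)=2$. For $\eps=\pm$ there are
\[t_\eps=\lfloor(q-\eps-1)/2\rfloor\]
pairs $\{\lambda,\lambda^{-1}\}$ with $\lambda^{q-\eps}=1\neq\lambda^2$.
Such a pair, occurring with multiplicity $m$, contributes a factor
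$GL_m^\eps(q)$ to $H$.

\begin{lemma}\label{GL}
A group $H$ of the form \eqref{H} satisfies
$|H|_{p'}\leq(1+q^{-1})q^{r(r+1)/2}$. If $r\geq5$ and
$H\neq GL_r^\pm(q)$, the exponent may be lowered by $2$.
\end{lemma}

\begin{proof}
Since $(1-Q^{-2i})(1+Q^{-2i-1})<1$, we have
$|GL^\pm_m(Q)|_{p'}\leq(1+Q^{-1})Q^{m(m+1)/2}$. If $Q=q^f$ and $r=mf$,
the exponent of $q$ here is $r(r+1)/2-r(r-m)/2$. This settles the case
of one factor. If $H=H_1\times H_2$ with $r=r_1+r_2$ and $r_1,r_2\geq1$,
induction on the number of factors gives
$|H|_{p'}\leq(1+q^{-1})^2q^{r(r+1)/2-r_1r_2}$. Now use $1+q^{-1}<q$ and
$r_1r_2\geq r-1$.
\end{proof}

Let $\delta'=1$ if $V$ is symplectic and $\delta'=0$ otherwise, and put
\[e=n^2+\delta n-a(a+\delta)-b(b+\delta')-r(r+1)/2.\]

\begin{lemma}\label{index}
Let $n\geq5$.
\begin{enumerate}
\item[(i)] If $\delta=1$, then $I>q^{e-1}/2$.
\item[(ii)] If $\delta=0$ and $a\geq2$, then $I>q^{2a(n-a)-2}$.
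\item[(iii)] If $\delta=0$, $a\leq1$ and $H\neq GL_n^\pm(q)$, then
$I>q^{n(n-1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa=\gamma(1+q^{-1})^{-2}/(C:C^\circ)$, and use \eqref{gamma}.
If $\delta=1$, then $\kappa>15/64>1/(2q)$. If $\delta=0$, then
$\kappa>15/128$ for odd $q$ and $\kappa>5/18$ for even $q$, so
$\kappa>q^{-2}$.

In (i) and (ii), $X$ has at most one factor $SO_2^-(q)$, and the order
formulas give $|X|_{p'}\leq(1+q^{-1})q^{a(a+\delta)+b(b+\delta')}$. By
Lemma \ref{GL}, $I\geq\kappa q^e$. In (ii) we have moreover
$e\geq n^2-a^2-(b+r)^2=2a(n-a)$.

In (iii), $X$ is a product of at most two groups
$SO_2^\pm(q^f)\simeq GL_1^\pm(q^f)$. So the second part of Lemma
\ref{GL} applies to $X\times H$, with $n$ in place of $r$. It gives
$I\geq\kappa q^{n(n-1)/2+2}$.
\end{proof}

\section{Unipotent characters}

\subsection{A lower bound for all symbols}
We use Lusztig's description of the unipotent characters
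\cite[\S13.8]{C}. A \emph{symbol} is an unordered pair of finite sets of
non-negative integers, called its rows. It is taken up to the shift
which increases all entries by $1$ and adjoins $0$ to both rows. List
the entries of both rows together as $z_1\geq\dots\geq z_N$, and put
\[u_j=z_j-\lfloor(N-j)/2\rfloor.\]
A shift only appends two zeros to $(u_j)$. The \emph{rank} of the symbol
is $\sum u_j$, and its \emph{defect} is the difference of the lengths of
its rows.

The unipotent characters of $G$ are labeled by the symbols of rank $n$
whose defect is odd (if $\delta=1$), or congruent to $1-\alpha$ modulo
$4$ (if $\delta=0$). A symbol with equal rows labels two characters. The
degree is
\begin{equation}\label{degree}
\psi(1)=\frac{|G|_{p'}\prod_{i<j}(q^{z_i}\pm q^{z_j})}
{2^{\nu}q^{M}\prod_j\Theta(z_j)},\qquad
M=\binom{N-2}2+\binom{N-4}2+\cdots.
\end{equation}
Here the sign is $-$ if $z_i$ and $z_j$ lie in the same row and $+$
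otherwise. The exponent $\nu$ is $N/2$ if the rows are equal and
$\lfloor(N-1)/2\rfloor$ otherwise.

Let $\delta_j=1$ if $N-j$ is even and $\delta_j=0$ otherwise. Thus the
$\delta_j$ alternate, and $\delta_1=\delta$. An integer lying in exactly
one row is called a \emph{single}. Let $\sigma$ be the number of
singles, so that $\sigma\equiv\delta\pmod2$. Define
\[A=n^2+\delta n-\sum_ju_j(u_j+\delta_j),\qquad
L_\sigma=2^{\lfloor(\sigma-1)/2\rfloor}
\prod_{h=1}^{\sigma-1}(1+q^{-h})^{\sigma-h}\quad(\sigma\geq1),\]
and $L_0=1$.

\begin{lemma}\label{key}
Every unipotent character satisfies $\psi(1)\geq\gamma q^A/L_\sigma$.
\end{lemma}

\begin{proof}
Extract the leading power of $q$ from each factor of \eqref{degree}. The
total exponent is $n^2+\delta n-M+\sum_jz_j(N-j-1-z_j)$. Substituting
for $z_j$ gives
\[z_j(N-j-1-z_j)=\lfloor(N-j-1)^2/4\rfloor-u_j(u_j+\delta_j).\]
The first terms on the right add up to $M$, because
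$\lfloor m^2/4\rfloor+\lfloor(m-1)^2/4\rfloor=\binom m2$. So the total
exponent is $A$.

Consider what is left. The group order leaves $\gamma$. Each of the
$(N-\sigma)/2$ pairs of equal entries leaves a factor $2$. This reduces
$2^\nu$ to the power of $2$ appearing in $L_\sigma$.

We group the other factors according to pairs of integers $0\leq y<z$.
Put $w=q^{y-z}$, and let $\mu(y),\mu(z)\in\{0,1,2\}$ be the numbers of
rows containing $y$ and $z$. The pair contributes $\mu(y)\mu(z)$ factors
$1\pm w$ to the numerator. It contributes $(1-w^2)^{\mu(z)}$ to the
denominator, since
\[\Theta(z)=q^{z(z+1)}\prod_{0\leq y<z}(1-q^{2(y-z)}).\]
Unless $y$ and $z$ are both singles, the two signs occur equally often.
The numerator is then $(1-w^2)^{\mu(y)\mu(z)/2}$, and the quotient is at
least $1$. If both are singles, the quotient is at least $(1+w)^{-1}$.
There are $\sigma-h$ pairs lying $h$ places apart in the ordered list of
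singles, and for these $w\leq q^{-h}$.
\end{proof}

We have $L_0=L_1=1$, $L_2\leq3/2$ and $L_4<12$, and $L_3<4$ if $q\geq3$.
For $\sigma\geq1$,
\[L_{\sigma+2}/L_\sigma<2\prod_{h\geq1}(1+q^{-h})^2
<2\exp\bigl(2/(q-1)\bigr).\]
This is less than $q^4$ for all $q$, and less than $q^2$ for $q\geq3$.
So Lemma \ref{key} and \eqref{gamma} give
\begin{align}
\psi(1)&>\tfrac12\,q^{A-\max(1,\sigma-2)}&&\text{if }\delta=1,
\label{odd}\\
\psi(1)&>q^{A-c}&&\text{if }\delta=0,\label{even}
\end{align}
where $c=1$ for $\sigma=0$, $c=2$ for $\sigma=2$, and $c=2\sigma-3$ for
$\sigma\geq4$.

Both $A$ and $\sigma$ are controlled by the \emph{level}
$k=n-u_1=\sum_{j\geq2}u_j$. In terms of it,
\begin{equation}\label{A}
A=k(2n-k+\delta)-\sum_{j\geq2}u_j(u_j+\delta_j).
\end{equation}
Since $z_j\geq z_{j+1}\geq0$ and $z_j>z_{j+2}$, we have
\begin{equation}\label{u}
u_j\geq0,\qquad u_{j+1}\leq u_j+\delta_j,\qquad u_{j+2}\leq u_j.
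\end{equation}
If $z_j$ is a single and exactly $i$ singles are smaller than it, then
$N-j\leq2z_j-i$, and so
\begin{equation}\label{single}
u_j\geq\lceil i/2\rceil.
\end{equation}

\begin{lemma}\label{level}
We have
\[A\geq k(n-1+\delta),\qquad A\geq k(2n-2k-1+2\delta),\qquad
\sigma\leq\max(4,k+1).\]
\end{lemma}

\begin{proof}
Let $j\geq2$ and $u_j>0$. By \eqref{u},
\[u_j+\delta_j\leq\max(u_1+\delta,\,u_2+1-\delta)\leq u_1+1=n-k+1.\]
Also $u_j+\delta_j\leq k+1-\delta$. This is clear unless
$\delta=\delta_j=1$, and in that case $j\geq3$ and
$u_{j-1}\geq u_j\geq1$, so $u_j+1\leq k$. Inserting these two bounds in
\eqref{A} gives the two bounds on $A$. If $\sigma\geq5$, apply
\eqref{single} to all singles but the largest. This gives
$k\geq\sum_{i=0}^{\sigma-2}\lceil i/2\rceil\geq\sigma-1$.
\end{proof}

\subsection{Unipotent characters of types $B_n$ and $C_n$}
Let $\delta=1$. If $k\leq2$, then by \eqref{u} the sequence
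$(u_2,u_3,\dots)$, with final zeros omitted, is empty or one of $(1)$,
$(2)$, $(1,1)$, $(1,0,1)$. The corresponding entries are shown in
Table 1. In each case the singles can be distributed among the rows in
$2^{\sigma-1}$ ways. This gives the fourteen characters of that table,
and their degrees are read off from \eqref{degree}.

\begin{proposition}\label{BC}
Let $q$ be odd, and let $\psi$ be a unipotent character of level $k$ in
type $B_n$ or $C_n$.
\begin{enumerate}
\item[(i)] If $k\geq1$ and $n\geq4$, then $\psi(1)>q^{2n-2}/2$.
\item[(ii)] If $k\geq2$ and $n\geq5$, then $\psi(1)>q^{4n-7}/2$.
\item[(iii)] If $k\geq3$ and $n\geq6$, then $\psi(1)>q^{5n-10}/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We bound the exponent in \eqref{odd} by Lemma \ref{level}. For
$k=1,2,3$ we have $\sigma\leq3$, and the exponent is at least
$k(2n-2k+1)-1$, that is, $2n-2$, $4n-7$, $6n-16$ respectively. For $k=4$
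we have $\sigma\leq5$ and $A\geq\frac34\cdot4n+\frac14(8n-28)=5n-7$, so
the exponent is at least $5n-10$. For $k\geq5$ it is at least
$kn-(k-1)\geq5n-4$. All three statements follow.
\end{proof}

\subsection{Unipotent characters of types $D_n$ and ${}^2D_n$}
Let $\delta=0$. By \eqref{u} and \eqref{A}, the possibilities with
$k\leq2$ are these:
\[\begin{array}{cllll}
k&(u_2,u_3,\dots)&\text{entries}&A&\sigma\\ \hline
0&\text{empty}&0,n&0&2\\
1&(1)&1,n-1&2n-3&2\\
1&(0,1)&0,1,1,n&2n-2&2\\
2&(2)&2,n-2&4n-10&\leq2\\
2&(1,1)&0,1,2,n-1&4n-7&4\\
2&(0,1,0,1)&0,1,1,2,2,n&4n-6&2
\end{array}\]
When $\sigma=2$, the entries and $\alpha$ determine the symbol. So there
are three characters of level at most $1$. By \eqref{degree}, their
degrees are those in Theorem \ref{thmD}(i).

\begin{proposition}\label{D}
Let $\psi$ be a unipotent character of level $k$ of
$Spin^\alpha_{2n}(q)$.
\begin{enumerate}
\item[(i)] If $k\geq1$ and $n\geq4$, then $\psi(1)>q^{2n-4}$.
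\item[(ii)] If $k\geq2$, $n\geq5$ and $(n,q,\alpha)\neq(5,2,+)$, then
$\psi(1)>q^{4n-10}$, except for one character, of degree $d_2$, when
$(n,\alpha)=(5,-)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use \eqref{even} and Lemma \ref{level}. If $k\geq5$, then
$c\leq2k-1$ and
\[A-c\geq k(n-3)+1\geq5n-14\geq4n-10.\]
If $k\leq4$, then $\sigma\leq4$ and $c\leq5$. So $A-c\geq4n-9$ for
$k=4$, and $A-c\geq3n-8$ for $k=3$. For $k=2$ the list above gives
$A-c\geq4n-12$. All these exponents are at least $2n-4$. The two degrees
of level $1$ exceed $q^{n-2}(q^{n-1}-q)\geq q^{2n-4}$. This proves (i),
and also (ii) for $k\geq4$. From now on let $n\geq5$.

\medskip
1) Case $k=3$. By \eqref{A}, $A=6n-9-T$ with
$T=\sum_{j\geq2}u_j(u_j+\delta_j)$. We show that $A-c\geq4n-10$. This is
clear if $T\leq6$, so let $T>6$. Then some $j\geq2$ has $u_j=3$, or has
$u_j=2$ and $\delta_j=1$. By \eqref{u}, either possibility forces $j=2$.

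If $u_2=3$, the entries are $n-3,3$, so $n\geq6$ and $A=6n-21$. Here
$c=1$ for $n=6$ and $c=2$ for $n\geq7$, which suffices. If $u_2=2$, then
$T\leq8$ and $A\geq6n-17$, which suffices unless $n=5$ and $\sigma=4$.
But for $n=5$ we have $u_1=u_2$, so $z_1=z_2$ is not a single. Four
singles would then give $k\geq0+1+1+2$ by \eqref{single}, which is
false.

\medskip
2) Case $k=2$. For the entries $0,1,1,2,2,n$ we have $A-c=4n-8$. For the
entries $2,n-2$, formula \eqref{degree} gives
\[\frac{\psi(1)}{q^{4n-10}}=
\frac{(1-\alpha q^{-n})(1+\alpha q^{4-n})(1-q^{2-2n})}
{(1-q^{-2})(1-q^{-4})}.\]
Comparing factors shows that this exceeds $1$ if $\alpha=+$ or $n\geq6$.
If $(n,\alpha)=(5,-)$, then $\psi(1)=d_2$.

For the entries $0,1,2,n-1$, formula \eqref{degree} gives
\[\frac{\psi(1)}{q^{4n-10}}=\theta\cdot
\frac{(1-\alpha q^{-n})\prod_{i=1}^3(1\pm q^{i-n})}
{(1-q^{-2})(1-q^{-4})}.\]
Here $\theta=q(q-1)^2/2$ if $0,1,2$ lie in one row, and otherwise
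$\theta=q(q^2+1)/2$ or $q(q+1)^2/2$. In particular $\theta\geq1$. For
$n\geq6$ the numerator of the fraction exceeds
$1-\sum_{i\geq3}q^{-i}\geq1-q^{-2}$, and we are done. For $n=5$ the
fraction is at least $(1-q^{-3})(1-q^{-5})>1/2$, so we are done if
$\theta\geq2$. Otherwise $q=2$ and $0,1,2$ lie in one row. Then
$\alpha=-$ by hypothesis, so the entry $4$ lies in the other row, and
every factor of the numerator exceeds $1$.
\end{proof}

\section{Odd characteristic symplectic groups}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $D=(q^n-1)q^{4n-10}/2$, so that $D<q^{5n-10}/2$. Let $\chi$
correspond to $((s),\psi)$, and suppose that $\chi(1)\leq D$. Here
$G^*=SO_{2n+1}(q)$ and
\[C\simeq SO_{2a+1}(q)\times O^\beta_{2b}(q)\times H.\]

1) Suppose that $a\leq n-3$ and $b\leq n-2$. Together with $a,b\geq0$
and $a+b\leq n$, these inequalities define a pentagon. The function
$e=n^2+n-a(a+1)-b^2-r(r+1)/2$ is concave in $(a,b)$, and its values at
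the vertices are as follows:
\[\begin{array}{c|ccccc}
(a,b)&(0,0)&(n-3,0)&(n-3,3)&(0,n-2)&(2,n-2)\\ \hline
e&n(n+1)/2&6n-12&6n-15&5n-7&5n-10
\end{array}\]
Since $n\geq6$, the first four values exceed $5n-10$. So if
$(a,b)\neq(2,n-2)$, the integer $e$ is at least $5n-9$, and $I>D$ by
Lemma \ref{index}(i). If $(a,b)=(2,n-2)$, then
\[I=\frac{(q^{2n}-1)(q^{2n-2}-1)(q^{n-2}+\beta)}{2(q^2-1)(q^4-1)}
>\frac{q^{5n-10}}2,\]
because $1-q^{2-n}\geq1-q^{-4}$ and
$(1-q^{-2n})(1-q^{2-2n})>1-q^{-2}$. Hence $a\geq n-2$ or $b\geq n-1$.

\medskip
2) Let $\omega$ be a unipotent character, lying under $\psi$, of the
large factor $SO_{2a+1}(q)$ or $SO_{2b}^\beta(q)$. Then
$\chi(1)\geq I\omega(1)$. Lemma \ref{index}(i) and Propositions \ref{BC}
and \ref{D} give the following bounds.
\[\renewcommand{\arraystretch}{1.2}\begin{array}{llcl}
\text{case}&I&k_0&\omega(1)\text{ if $\omega$ has level}>k_0\\ \hline
a=n&=1&2&>q^{5n-10}/2\\
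a=n-1&>q^{2n-2}/2&1&>q^{4n-11}/2\\
a=n-2&>q^{4n-7}/2&0&>q^{2n-6}/2\\
b=n&=(q^n+\beta)/2&1&>q^{4n-10}\\
b=n-1&>q^{3n-4}/2&0&>q^{2n-6}
\end{array}\]
In each row the product of the two bounds is at least $D$. So $\omega$
has level at most $k_0$.

\medskip
3) It remains to list the pairs $((s),\psi)$ allowed by 2). The case
$a=n$ gives Table 1. In the other cases $r\leq2$, and the possible
groups $C$ are those in Table 2. The classes are counted as in
\S\ref{cent}, and $t_++t_-=q-2$. A factor $GL_1^\eps(q^2)$ comes from
four distinct eigenvalues $\lambda^{\pm1},\lambda^{\pm q}$ with
$\lambda^{q^2-\eps}=1$. Removing the solutions of $\lambda^{q\pm1}=1$
leaves $(q-1)(q-\eps)$ values of $\lambda$, hence $(q-1)(q-\eps)/4$
classes.

The unipotent degrees of the small factors are $1$ for a torus; $1,q$
for $SO_3(q)$ and $GL_2^\pm(q)$; $1,q^2$ for $SO_4^-(q)$; and
$1,q,q,q^2$ for $SO_4^+(q)$. The group $O_4^+(q)$ interchanges the two
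factors of type $A_1$, so the two characters of degree $q$ fuse to one
of degree $2q$. Every other character of $SO^\beta_{2b}(q)$, $b>0$, that
occurs is the only unipotent character of its degree. It is therefore
invariant, and has two extensions to $O_{2b}^\beta(q)$. This gives
Table 2. The two tables together contain
\[14+49+15(q-2)+\tbinom{q-2}2+\tbinom q2=q^2+12q+36\]
characters.
\end{proof}

\begin{table}[ht]
\caption{The unipotent characters of level $k\leq2$ in types $B_n$ and
$C_n$. Here $\eps_1,\eps_2=\pm$.}
\small\renewcommand{\arraystretch}{2.3}
\begin{tabular}{cllc}\hline
$k$&Entries&Degree&Number\\ \hline
$0$&$n$&$1$&$1$\\
$1$&$0,1,n$&
$\dfrac{(q^n+\eps_1)(q^n+\eps_2q)}{2(q+\eps_1\eps_2)}$&$4$\\
$2$&$0,2,n-1$&
$\dfrac{(q^{2n}-1)(q^{n-1}+\eps_1)(q^{n-1}+\eps_2q^2)}
{2(q^2-1)(q^2+\eps_1\eps_2)}$&$4$\\
$2$&$1,1,n-1$&$\dfrac{q(q^{2n}-1)(q^{2n-2}-q^2)}{(q^2-1)^2}$&$1$\\
$2$&$0,1,1,2,n$&
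$\dfrac{(q^{2n}-q^2)(q^n+\eps_1)(q^n+\eps_2q^2)}
{2(q^2-1)(q^2+\eps_1\eps_2)}$&$4$\\[4pt] \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The non-unipotent characters of Theorem \ref{thmC}, of degrees
$I\cdot\psi(1)$.}
\footnotesize\renewcommand{\arraystretch}{2.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lllll}\hline
$C$&$I$&$\psi(1)$&Classes&Total\\ \hline
$O_{2n}^\beta$&$(q^n+\beta)/2$&$(\ast)$, twice&$1$&$12$\\
$SO_3\times O_{2n-2}^\beta$&
$\dfrac{(q^{2n}-1)(q^{n-1}+\beta)}{2(q^2-1)}$&$1,q$, twice&$1$&$8$\\
$O_{2n-2}^\beta\times GL_1^\eps$&
$\dfrac{(q^{2n}-1)(q^{n-1}+\beta)}{2(q-\eps)}$&$1$, twice&$t_\eps$&
$4(q-2)$\\
$SO_{2n-1}\times O_2^\beta$&$\dfrac{q^{2n}-1}{2(q-\beta)}$&
$(\ast\ast)$, twice&$1$&$20$\\
$SO_{2n-1}\times GL_1^\eps$&$\dfrac{q^{2n}-1}{q-\eps}$&$(\ast\ast)$&
$t_\eps$&$5(q-2)$\\
$SO_{2n-3}\times O_4^\beta$&$\dfrac{P}{2(q^2-1)(q^2-\beta)}$&
$1,q^2$, twice&$1$&$8$\\
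$SO_{2n-3}\times O_4^+$&$\dfrac{P}{2(q^2-1)^2}$&$2q$&$1$&$1$\\
$SO_{2n-3}\times O_2^\beta\times GL_1^\eps$&
$\dfrac{P}{2(q-\beta)(q-\eps)}$&$1$, twice&$t_\eps$&$4(q-2)$\\
$SO_{2n-3}\times GL_2^\eps$&$\dfrac{P}{(q-\eps)(q^2-1)}$&$1,q$&
$t_\eps$&$2(q-2)$\\
$SO_{2n-3}\times GL_1^\beta\times GL_1^\eps$&
$\dfrac{P}{(q-\beta)(q-\eps)}$&$1$&
$\binom{t_+}2,\ t_+t_-,\ \binom{t_-}2$&$\binom{q-2}2$\\
$SO_{2n-3}\times GL_1^\eps(q^2)$&$\dfrac{P}{q^2-\eps}$&$1$&
$(q-1)(q-\eps)/4$&$\binom q2$\\[4pt] \hline
\end{tabular}

\medskip
\parbox{0.95\textwidth}{Groups are over $\mathbb F_q$ unless indicated,
$\beta,\eps=\pm$, $P=(q^{2n}-1)(q^{2n-2}-1)$ and $t_\eps=(q-\eps-2)/2$.
The mark $(\ast)$ stands for the three degrees in Theorem \ref{thmD}(i)
with $\alpha=\beta$. The mark $(\ast\ast)$ stands for the five degrees
of level at most $1$ in Table 1 with $n-1$ in place of $n$. ``Twice''
applies to every degree in the cell. Classes are counted for each choice
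of signs; in the next to last row the choices are $++$, $+-$, $--$. The
last column counts characters over all choices of signs.}
\end{table}

\section{Odd characteristic orthogonal groups in odd dimension}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\chi$ correspond to $((s),\psi)$, and suppose that
$\chi(1)\leq q^{4n-8}$. If $a=n$, then $\chi$ is unipotent, and it has
level at most $1$ by Proposition \ref{BC}(ii). This gives the trivial
character and the four characters in (ii).

Let $a=n-1$. By \S\ref{cent}, either
$X\times H=Sp_{2n-2}(q)\times Sp_2(q)$, with one class and
$I=(q^{2n}-1)/(q^2-1)$, or $X\times H=Sp_{2n-2}(q)\times GL_1^\beta(q)$,
with $t_\beta$ classes and $I=(q^{2n}-1)/(q-\beta)$. In both cases
$I>q^{2n-2}$. By Proposition \ref{BC}(i), the non-trivial unipotent
characters of $Sp_{2n-2}(q)$ have degree greater than $q^{2n-4}/2$. So
$\psi$ is trivial on this factor, and we obtain the other characters in
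(i) and those in (iii).

Finally let $b\leq a\leq n-2$. We show that $I>q^{4n-8}$. If
$(b,r)=(2,0)$, then $a>b$, so $C=C^\circ$ and
\[I=\frac{(q^{2n}-1)(q^{2n-2}-1)}{(q^2-1)(q^4-1)}>q^{4n-8}.\]
In the other cases it suffices, by Lemma \ref{index}(i), to show that
\[e=2ab+2r(n-r)+r(r+1)/2\]
is at least $4n-6$. If $r=0$ and $b\geq3$, then $n\geq6$ and
$e\geq6(n-3)\geq4n-6$. If $r=1$, then $ab\geq n-2$ and $e\geq4n-5$. If
$r\geq2$, concavity in $r$ gives
$e-2ab\geq\min\{4n-5,\,n(n+1)/2\}=4n-5$.
\end{proof}

\section{Orthogonal groups in even dimension}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\chi$ correspond to $((s),\psi)$, and suppose that
$\chi(1)\leq q^{4n-10}$.

\medskip
1) If $a=n$, then $\chi$ is unipotent. Proposition \ref{D}(ii) leaves
the characters in (i) and the character of degree $d_2$.

\medskip
2) Let $a=n-1$. Then
$X\times H\simeq SO^{\alpha\beta}_{2n-2}(q)\times GL_1^\beta(q)$ for
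some sign $\beta$, where $SO$ is to be read as $\Omega$ for even $q$,
and
\[(G^*:C^\circ)_{p'}=(q^n-\alpha)(q^{n-1}+\alpha\beta)/(q-\beta).\]
By Lemma \ref{index}(ii), $I>q^{2n-4}$. By Proposition \ref{D}(i), the
non-trivial unipotent characters of $C^\circ$ have degree greater than
$q^{2n-6}$. So $\psi$ is a character of $C/C^\circ$. We now apply
\S\ref{cent} for each $\beta$. If $r=1$, there are $t_\beta$ classes and
$C=C^\circ$, which gives (ii). If $b=1$, then $q$ is odd, there is one
class, and $(C:C^\circ)=2$, which gives (iii).

\medskip
3) Let $a\leq n-2$. We have $2a(n-a)-2\geq4n-10$ if $a\geq2$, and
$n(n-1)/2\geq4n-10$. So Lemma \ref{index}(ii) and (iii) force
$H=GL_n^\eps(q)$. Thus $V=V_\lambda\oplus V_{\lambda^{-1}}$ with
$\lambda^2\neq1$, and $C_S(x)$ is connected.

Recall that $S$ has two orbits on the maximal totally singular subspaces
of $V$. Two complementary ones lie in the same orbit exactly when $n$ is
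even, and $F$ interchanges the orbits exactly when $\alpha=-$. As $F$
interchanges $V_\lambda$ and $V_{\lambda^{-1}}$ exactly when $\eps=-$,
we get $\alpha=\eps^n$. Hence
\[(G^*:C^\circ)_{p'}=\prod_{i=1}^{n-1}(q^i+\eps^i)
>(q-1)\,q^{n(n-1)/2-1},\]
where we used $(1+q^{-2i})(1-q^{-2i-1})>1$ for $i\geq1$. Now
$(C:C^\circ)$ is at most $2$, and is $1$ for $q=2$. Therefore
$I>q^{n(n-1)/2-1}$. This is at least $q^{4n-10}$ for $n\geq6$, so $n=5$.

The two eigenspaces now lie in different orbits. Fix one orbit, and let
$V_\lambda$ be the eigenspace in it. Then $\lambda$ is a complete
invariant of the $S$-class of $x$. It follows that $C_{\cG^*}(s)$ is
connected, and that $\lambda^2\neq1$ is a complete invariant of the
$\cG^*$-class of $s$. If $\alpha=+$, then
$I=\prod_{i=1}^4(q^i+1)>q^{10}$, which is excluded.

If $\alpha=-$, then $F$ acts on these classes by
$\lambda^2\mapsto\lambda^{-2q}$. The stable classes are the $q$ classes
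with $(\lambda^2)^{q+1}=1$, and each gives one $G^*$-class. Here
$I=d_1>q^9$, and the non-trivial unipotent degrees of $GU_5(q)$ are
divisible by $q$ \cite[\S13.8]{C}. So $\psi$ is trivial, and we obtain
$q$ characters of degree $d_1$.

\medskip
Finally, for $(n,\alpha)=(5,-)$ the degrees in (i)--(iii) are less than
$q^9$, hence less than $d_1$. The inequalities $d_1<d_2<q^{10}$ follow
from $(q+1)d_1=(q^8-1)(q^3-1)$ and $(q+1)d_2=q^{11}+q^7+q^6+q^2$.
\end{proof}

\begin{thebibliography}{LOST}

\bibitem[C]{C} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy
Classes and Complex Characters}, Wiley, 1985.

\bibitem[CR]{CR} \emph{Character ranks and degree bounds for finite
symplectic groups and orthogonal groups}, preprint, arXiv:2612.40191.

\bibitem[DM]{DM} F. Digne and J. Michel, \emph{Representations of Finite
Groups of Lie Type}, London Math. Soc. Student Texts 21, Cambridge
University Press, 1991.

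\bibitem[GH]{GH} S. Gurevich and R. Howe, \emph{Small representations of
finite classical groups}, arXiv:1609.01276.

\bibitem[GLT]{GLT} R. M. Guralnick, M. Larsen and P. H. Tiep,
\emph{Character levels and character bounds. II}, arXiv:1904.08070.

\bibitem[K]{K} S. Kriz, \emph{Howe duality over finite fields III: Full
computation and the Gurevich--Howe conjectures}, arXiv:2506.22986.

\bibitem[L]{L} G. Lusztig, \emph{On the representations of reductive
groups with disconnected centre}, Ast\'erisque \textbf{168} (1988),
157--166.

\bibitem[LMT]{LMT} M. Larsen, G. Malle and P. H. Tiep, \emph{The largest
irreducible representations of simple groups}, arXiv:1010.5628.

\bibitem[LOST]{LOST} M. W. Liebeck, E. A. O'Brien, A. Shalev and
P. H. Tiep, \emph{The Ore conjecture}, J. Eur. Math. Soc. \textbf{12}
(2010), 939--1008.

\bibitem[LS]{LS} V. Landazuri and G. M. Seitz, \emph{On the minimal
degrees of projective representations of the finite Chevalley groups},
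J. Algebra \textbf{32} (1974), 418--443.

\bibitem[MM]{MM} K. Magaard and G. Malle, \emph{Low-dimensional
representations of finite orthogonal groups}, arXiv:1905.08960.

\bibitem[Ng]{Ng} H. N. Nguyen, \emph{Low-dimensional complex characters
of the symplectic and orthogonal groups}, Comm. Algebra \textbf{38}
(2010), 1157--1197; arXiv:0910.4885.

\bibitem[O]{O} J. B. Olsson, \emph{Remarks on symbols, hooks and degrees
of unipotent characters}, J. Combin. Theory Ser. A \textbf{42} (1986),
223--238.

\bibitem[P1]{P1} S.-Y. Pan, \emph{On theta ranks of irreducible
characters of a finite classical group}, arXiv:2102.09220.

\bibitem[P2]{P2} S.-Y. Pan, \emph{Degree differences in the eta
correspondences}, arXiv:2111.12935.

\bibitem[TZ]{TZ} P. H. Tiep and A. E. Zalesskii, \emph{Minimal
characters of the finite classical groups}, Comm. Algebra \textbf{24}
(1996), 2093--2167.

\end{thebibliography}

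\end{document}
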